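\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\widehat T}
\newcommand{\mm}{\underline m_\mu}
\newcommand{\nn}{\underline n_\mu}
\newcommand{\Ent}{\mathcal E_\nu(\mathcal B)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Shannon weights via occupation densities]{Shannon weights of binary dynamical sources: a direct proof via occupation densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Shannon weight $\mm(n)$ of a source is the entropy of its first $n$ symbols. For binary sources built on an interval map with an indifferent fixed point, Akhavi, Cesaratto, Paccaut, Rotondo and Vall\'ee proved that $\mm(n)$ is equivalent to the mean number of ones times the entropy of the block source, and they determined its growth. Their proof rests on the spectral theory of weighted secant transfer operators.

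\noindent This paper gives a short elementary proof. It deals with a single finite sum of positive functions, the occupation density, whose convergence follows from the Arzel\`a--Ascoli theorem. Integrating this density in two ways yields the Shannon weights and the renewal equation. No spectral theory is needed, and the relation between Shannon weights and number of ones no longer requires a regularly varying waiting time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

{\sl Sources and weights.}
A binary source emits a random infinite word on the alphabet $\{0,1\}$. Two averages are attached to its prefix of length $n$: the mean information $\mm(n)$, called the Shannon weight, and the mean number of ones $\nn(n)$. Zero entropy only means that $\mm(n)=o(n)$, and one wishes to know the true order of growth. This question is solved in \cite{ACPRV} for a class of dynamical sources, where the word records the orbit of a random point under a map with two branches. The Farey map is the basic example.

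\medskip
{\sl Block source.}
Cutting the word after each symbol one produces blocks $0^{m-1}1$. Their lengths form a second source $\mathcal B$, which has an invariant probability $\nu$ and a finite positive entropy $\Ent$. The main theorem of \cite{ACPRV} states that
\begin{equation}\label{main}
\mm(n)\sim \Ent\,\nn(n)\qquad(n\to\infty),
\end{equation}
and evaluates both sides in terms of the distribution of the length of a block.

\smallskip
The proof in \cite{ACPRV} expresses a trivariate generating function with secant transfer operators. It then uses quasi-compactness (extended from \cite{CeVa}), perturbation of the dominant eigenvalue and derivatives of a quasi-inverse, and it reaches \eqref{main} by a Tauberian argument on each side. The authors observe that \eqref{main} has a natural meaning, since each complete block should bring $\Ent$ units of information. They report that they could not make this reasoning into a proof, and point to the unfinished last block as an obstacle \cite[Section 4.5]{ACPRV}.

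\medskip
{\sl Occupation densities.}
The present paper carries out that direct reasoning. We follow the orbit under the block map $\TT$ and record its position at the start of each block, up to time $n$ and {\it including the unfinished block}. The mean distribution of these positions has a density $F_n$, of total mass $1+\nn(n)$. Applying $\TT$ removes the first position and adds one at the end, so that $F_n$ is invariant up to a bounded error. With bounded distortion, this forces $F_n/\nn(n)$ to converge uniformly to the density of $\nu$.

\smallskip
The rest is read off from this limit. Integrating $\log|\TT'|$ against $F_n$ gives \eqref{main}, and integrating $F_n$ near $0$ gives the renewal equation that determines $\nn(n)$. Karamata's classical theorem, also used in \cite{ACPRV}, only serves at the end, to make the growth explicit.

\medskip
{\sl The four main results.}
The main theorem is the third of four results in \cite{ACPRV}. The other three come at little extra cost, and we prove all four in the same order: invariant densities (Theorem~\ref{T1}), renewal equations (Theorem~\ref{T2}), the main theorem (Theorem~\ref{T3}), and sources with prescribed weights (Theorem~\ref{T4}, where we correct two misprints). Our hypotheses are weaker than the original ones. In particular, \eqref{main} holds without any assumption of regular variation.

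\medskip
{\sl Related works.}
The ingredients have classical origins. An almost everywhere analogue of \eqref{main} is proven by Aaronson and Park \cite[Proposition 4.1]{AP}, after Klimko and Sucheston \cite{KS}. Like them, we enclose a prefix between two words made of complete blocks. Their result does not by itself control expectations. Zweim\"uller \cite{Zw} obtains a similar ratio theorem for Kolmogorov complexity, and \cite{BCRS} treats convergence in measure for the Farey source. Gaspard and Wang \cite{GW}, then Bonanno and Galatolo \cite{BG}, study the growth exponent of the mean algorithmic information; the lower bound in \cite{BG} also truncates long blocks. For independent blocks, \eqref{main} is close to the Wald identity for entropy of Ekroot and Cover \cite{EC}.

\smallskip
The almost invariance of $F_n$ is the Krylov--Bogolyubov argument run up to a stopping time, a device familiar for Markov chains \cite[Section 2.2]{AF}. The convergence of $F_n/\nn(n)$ is a uniform dual ergodic theorem, of the kind established by Thaler \cite{Th95} (see also \cite{MT}). The distortion bound for the block map and the formula for the invariant density of the initial map are in the spirit of \cite{Th80}. Obtaining a renewal equation from the last visit to a set is Aaronson's method \cite[Section 3.8]{Aa}. None of these results is assumed here. Our contribution is to show that one short compactness argument, with the normalisation by $\nn(n)$ itself, replaces the whole spectral analysis.

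\medskip
{\sl Plan of the paper.}
Section~\ref{S2} fixes the model and Section~\ref{S3} contains the statements. Section~\ref{S4} studies occupation densities and derives Theorem~\ref{T1}. Section~\ref{S5} proves \eqref{main} and Theorem~\ref{T2}, and Section~\ref{S6} completes Theorem~\ref{T3}. Explicit sources are built in Section~\ref{S7}.

\section{Dynamical sources, Shannon weights, block source, waiting time}\label{S2}

This section recalls the setting of \cite{ACPRV}, with the same notation. An integral with no indicated measure is a Lebesgue integral, taken by default over $\I=[0,1]$.

\subsection{The Class $\mathcal{DR}$}

\begin{definition}
A source of the Class $\mathcal{DR}$ is given by a probability $\mu$ on $\I$ with a strictly positive density $\phi\in\mathcal C^1(\I)$, a point $c\in\,]0,1[$, and two maps $a,b\in\mathcal C^2(\I)$ such that
\begin{gather*}
a(0)=0,\qquad a(1)=b(1)=c,\qquad b(0)=1,\\
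a'>0,\ \ b'<0\ \text{ on }[0,1],\qquad a'<1,\ \ |b'|<1\ \text{ on }]0,1].
\end{gather*}
The map $T$ equals $a^{-1}$ on $]0,c[$ and $b^{-1}$ on $]c,1[$. A point $x$ is drawn according to $\mu$, and the $n$-th emitted symbol is $0$ if $T^{n-1}x<c$ and $1$ if $T^{n-1}x>c$.
\end{definition}

Let $h_0=a$, $h_1=b$, and $h_w=h_{w_1}\circ\dots\circ h_{w_n}$ for a word $w=w_1\cdots w_n$. We discard once and for all the countably many endpoints of the intervals $\I_w=h_w(\I)$. The word emitted by $x$ then begins with $w$ exactly when $x\in\I_w$, and this has probability $p(w)=\mu(\I_w)$.

\subsection{Shannon weights and number of ones}
Let $K_n(x)$ be the number of ones among the first $n$ symbols. We study the sequences
$$\mm(n)=\sum_{|w|=n}p(w)\,|\log p(w)|,\qquad \nn(n)=\E_\mu[K_n],$$
and their generating functions $M_\mu(v)=\sum_{n\ge0}\mm(n)v^n$, $N_\mu(v)=\sum_{n\ge0}\nn(n)v^n$.

\subsection{Waiting time and block source}
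Since $0<a(x)<x$ on $]0,1]$, the sequence $q(n)=a^n(1)$ decreases to $0$. The intervals
$$\J_m=[q(m),q(m-1)]=g_m(\I),\qquad g_m=a^{m-1}\circ b\qquad(m\ge1),$$
therefore tile $]0,1]$. The waiting time $W$ is the position of the first one, and it equals $m$ on $\J_m$. We write
$$q_\mu(n)=\mu[W>n]=\int_0^{q(n)}\phi,\qquad Q_\mu(v)=\sum_{n\ge0}q_\mu(n)v^n,$$
and likewise for other measures. Note that $Q_\mu(v)\to\E_\mu[W]$ as $v\to1^-$.

\smallskip
The block map $\TT$ equals $g_m^{-1}$ on $\J_m$, and the block source $\mathcal B$ emits the integers $W(x),W(\TT x),\dots$ Every point thus emits infinitely many ones, and $\nn(n)\to\infty$ by monotone convergence. Let $\UU=\{0^{m-1}1\mid m\ge1\}$ be the set of blocks, and let $\UU^\star=\bigcup_{k\ge0}\UU^k$. For $u\in\UU^k$, the restriction of $\TT^k$ to $\I_u$ is the inverse of $h_u$. Finally, we let
$$\ell=\log|\TT'|>0 .$$

\subsection{The Class $\mathcal{DRBGC}$}
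The results of \cite{ACPRV} concern the subclass $\mathcal{DRBGC}$ of $\mathcal{DR}$, where $a'(0)=1$ and the block system is in the {\sl Good Class}. The latter means that $\sum_m|\J_m|^s<\infty$ for some $s<1$, that long compositions of the $g_m$ are uniformly contracting, and that the ratios $g_m'(x)/g_m'(y)$ are uniformly bounded. We only keep the following consequence of the first condition:
\begin{equation}\label{H}
\sum_{m\ge1}|\J_m|\,\bigl|\log|\J_m|\bigr|<\infty. \tag{H}
\end{equation}
The other two conditions hold in the whole Class $\mathcal{DR}$, by Lemma~\ref{dist}.

\section{Statement of the four main results}\label{S3}

In Theorems~\ref{T1}, \ref{T2} and \ref{T3}, the source belongs to the Class $\mathcal{DR}$ and satisfies \eqref{H}. These theorems thus apply to every source of the Class $\mathcal{DRBGC}$.

\subsection{The first main result: invariant densities}

\begin{theorem}\label{T1}{\rm [Invariant densities]}
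\begin{itemize}
\item[$(a)$] The map $\TT$ preserves a probability $\nu$ with a strictly positive density $\psi\in\mathcal C^1(\I)$. Its entropy is $\Ent=\int\ell\,d\nu\in\,]0,\infty[$.
\item[$(b)$] The function $\phi_0=\sum_{n\ge0}(a^n)'\cdot\psi\circ a^n$ is the density of a $T$-invariant measure of mass $\E_\nu[W]$, which can be normalised into a probability when this mass is finite. If $a'(0)=1$, then $\phi_0(x)\to\infty$ as $x\to0$.
\end{itemize}
\end{theorem}

\subsection{The second main result: renewal equations}

\begin{theorem}\label{T2}{\rm [Generating functions]} As $v\to1^-$, the following holds.

\smallskip
$(A)$ One has
$$(1-v)N_\mu(v)\sim\frac1{(1-v)Q_\nu(v)},\qquad (1-v)M_\mu(v)\sim\frac{\Ent}{(1-v)Q_\nu(v)} .$$

$(B)$ The ratio $Q_\mu(v)/Q_\nu(v)$ tends to a limit $D_\mu\in\,]0,\infty[$. Hence $1/Q_\nu$ may be replaced by $D_\mu/Q_\mu$ in $(A)$.
\end{theorem}

\subsection{The third main result: Shannon weights}
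A positive measurable function $L$ is slowly varying if $L(tx)/L(x)\to1$ as $x\to\infty$, for each $t>0$.

\begin{theorem}\label{T3}{\rm [Main theorem]}

\smallskip
$(A)$ One always has $\mm(n)\sim\Ent\,\nn(n)$, and both sequences are $o(n)$ if $\E_\nu[W]=\infty$. If $\sum_{k<n}q_\nu(k)\sim n^{1-\beta}L(n)$, with $\beta\in[0,1]$ and $L$ slowly varying, then
\begin{equation}\label{general}
\nn(n)\sim\frac1{\Gamma(1+\beta)\,\Gamma(2-\beta)}\,\frac{n^\beta}{L(n)} .
\end{equation}

$(B)$ If $\E_\nu[W]=\infty$ and $q_\nu(n)\sim K_\nu\,n^{-\beta}(\log n)^\delta$ with $K_\nu>0$, then
$$\mm(n)\sim\frac{\Ent}{K_\nu}\times
\begin{cases}
\dfrac{(\delta+1)\,n}{(\log n)^{\delta+1}}&(\beta=1,\ \delta>-1),\\[3mm]
\dfrac1{\Gamma(1+\beta)\,\Gamma(1-\beta)}\,\dfrac{n^\beta}{(\log n)^\delta}&(0\le\beta<1).
\end{cases}$$

$(C)$ If $\E_\nu[W]<\infty$, then $\nn(n)\sim n/\E_\nu[W]$, and the entropy rate $\lim\mm(n)/n$ exists and equals $\Ent/\E_\nu[W]$.
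\end{theorem}

\subsection{The fourth main result: prescribed weights}
Let either $\gamma>1$ and $\delta\in\mathbb R$, or $\gamma=1$ and $\delta\le0$. The Class $\mathcal{DRIL}(\gamma,\delta)$ consists of the sources of the Class $\mathcal{DR}$ with $a'(x)=1-x^\gamma V(x)$, where $V(x)=A\,|\log(x/2)|^\delta$ for some $A>0$ if $\delta\ne0$, and $V\in\mathcal C^1(\I)$ is strictly positive if $\delta=0$.

\begin{theorem}\label{T4}{\rm [Prescribed Shannon weights]}
Consider a pair
$$(\beta_M,\delta_M)\in\bigl(\,]0,1[\,\times\mathbb R\bigr)\cup\bigl(\{1\}\times\,]-\infty,-1]\bigr).$$
Let $(\gamma,\delta)=(1/\beta_M,\,\delta_M/\beta_M)$ if $\beta_M<1$, and $(\gamma,\delta)=(1,\,\delta_M+1)$ if $\beta_M=1$. Then $\mathcal{DRIL}(\gamma,\delta)$ is a nonempty subclass of $\mathcal{DRBGC}$, and each of its sources satisfies $\mm(n)=\Theta\bigl(n^{\beta_M}(\log n)^{\delta_M}\bigr)$.
\end{theorem}

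\section{Occupation densities. The first main theorem}\label{S4}

After a distortion estimate, this section proves Proposition~\ref{occ}, on which all the results depend.

\subsection{Distortion}

\begin{lemma}\label{dist}
There exist $\theta\in\,]0,1[$ and $D<\infty$ such that, for all $k\ge0$ and $u\in\UU^k$,
$$|h_u'|\le\theta^{k-1},\qquad |h_u''|\le D\,|h_u'|,\qquad |h_u'|\le e^D\,|\I_u| .$$
\end{lemma}

\begin{proof}
Let $\theta<1$ be the maximum of $a'$ and $|b'|$ on $b(\I)=[c,1]$. In the chain rule for $|h_u'|$, all factors are at most $1$, and at least $k-1$ of them are evaluated in $b(\I)$. This is the first bound.

Write $\Delta[h]=|h''/h'|$, so that $\Delta[f\circ g]\le(\Delta[f]\circ g)\,|g'|+\Delta[g]$. If $\kappa$ bounds $\Delta[a]$ and $\Delta[b]$, the relation $g_{m+1}=a\circ g_m$ gives
\begin{equation}\label{boot}
\Delta[g_m]\le\kappa+\sum_{j<m}\kappa\,|g_j'| .
\end{equation}
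As $\int|g_j'|=|\J_j|$ and $\sum_j|\J_j|=1$, the right side has integral at most $2\kappa$. So $\log|g_m'|$ oscillates by at most $2\kappa$, and $|g_m'|\le e^{2\kappa}|\J_m|$. Returning to \eqref{boot}, we get $\Delta[g_m]\le\kappa(1+e^{2\kappa})$. Composing block by block, with the first bound, then gives
$$\Delta[h_u]\le\kappa(1+e^{2\kappa})\sum_{j\ge0}\theta^{j-1}=:D .$$
The last bound follows, since $\int|h_u'|=|\I_u|$.
\end{proof}

For $u\in\UU^k$, let $\phi_u=|h_u'|\cdot\phi\circ h_u$. For any measurable $f$ which is bounded or nonnegative, a change of variables gives
\begin{equation}\label{change}
\int f\,\phi_u=\int_{\I_u}f\circ\TT^k\,d\mu,\qquad\text{in particular}\quad\int\phi_u=p(u).
\end{equation}
By Lemma~\ref{dist}, $|\phi_u'|\le C\phi_u$ with $C=D+\max|\phi'/\phi|$. For any positive $f\in\mathcal C^1(\I)$,
\begin{equation}\label{cone}
|f'|\le Cf\quad\Longrightarrow\quad e^{-C}\int f\ \le\ f\ \le\ e^C\int f .
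\end{equation}
We apply this to $\phi_u$ at the point $\TT^kx$, where it equals $\phi(x)/|(\TT^k)'(x)|$. Taking logarithms, we obtain, uniformly in $k$, $u$ and $x$,
\begin{equation}\label{info}
|\log p(u)|=\sum_{i<k}\ell(\TT^ix)+O(1)\qquad(u\in\UU^k,\ x\in\I_u).
\end{equation}

\subsection{Convergence of occupation densities}
The {\sl occupation density} is the finite sum
$$F_n=\sum_{u\in\UU^\star,\ |u|\le n}\phi_u .$$
The first $k$ blocks have total length at most $n$ if and only if $k\le K_n$. Summing \eqref{change} therefore gives
\begin{equation}\label{wald}
\int f\,F_n=\E_\mu\Bigl[\,\sum_{k=0}^{K_n}f\circ\TT^k\Bigr],\qquad\text{in particular}\quad\int F_n=1+\nn(n).
\end{equation}

\begin{proposition}\label{occ}{\rm [Occupation densities]}
The map $\TT$ has a unique continuous invariant probability density $\psi$. It is strictly positive and Lipschitz, and $F_n/\nn(n)\to\psi$ uniformly on $\I$.
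\end{proposition}

\begin{proof}
{\sl Compactness.} The inequality $|f'|\le Cf$ is preserved by sums, so it holds for the probability densities $f_n=F_n/(1+\nn(n))$. By \eqref{cone}, $e^{-C}\le f_n\le e^C$ and $|f_n'|\le Ce^C$. By the Arzel\`a--Ascoli theorem, $(f_n)$ is relatively compact for the uniform norm. Each limit point $\psi$ is a strictly positive Lipschitz probability density.

\smallskip
{\sl Invariance.} For bounded $f$, apply \eqref{wald} to $f\circ\TT-f$. The sum telescopes, and
$$\Bigl|\int(f\circ\TT-f)\,f_n\Bigr|\le\frac{2\sup|f|}{1+\nn(n)}\longrightarrow0 .$$
Each limit point is thus invariant, that is,
\begin{equation}\label{fix}
\psi=\sum_{m\ge1}|g_m'|\cdot\psi\circ g_m .
\end{equation}
This holds at every point of $\I$, because the series converges uniformly by Lemma~\ref{dist}.

\smallskip
{\sl Uniqueness.} Fix a limit point $\psi$. Let $\psi_1$ be any continuous invariant probability density, and let $R=\psi_1/\psi$. Both densities satisfy \eqref{fix}, so $R(x)$ is the average of the values $R(g_m(x))$ with the strictly positive weights $|g_m'(x)|\,\psi(g_m(x))/\psi(x)$. If $R$ is maximal at $x$, it is therefore maximal at every $g_m(x)$, and also at $\lim_m g_m(x)=0$. In the same way, $R$ is minimal at $0$. So $R$ is constant and $\psi_1=\psi$.

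\smallskip
The sequence $(f_n)$ has a single limit point, and thus converges.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Let $\nu$ be the measure with density $\psi$. Only the first of the next three steps is used later.

\smallskip
{\sl Entropy.} Equation \eqref{info}, for the Lebesgue measure and $k=1$, gives $\ell=\bigl|\log|\J_m|\bigr|+O(1)$ on $\J_m$. So $\ell$ is integrable, by \eqref{H}. As $\log(\psi/\phi)$ is bounded, \eqref{info} also holds with $\nu(\I_u)$ in place of $p(u)$. We integrate it against the invariant measure $\nu$:
$$\sum_{u\in\UU^k}\nu(\I_u)\,|\log\nu(\I_u)|=k\int\ell\,d\nu+O(1).$$
The entropy of the block source is thus $\Ent=\int\ell\,d\nu\in\,]0,\infty[$. It is also the metric entropy of $\TT$, since the bound $|\I_u|\le\theta^{k-1}$ makes $(\J_m)$ a generator.

\smallskip
{\sl Smoothness.} Iterating \eqref{fix} gives $\psi=\sum_{u\in\UU^k}|h_u'|\cdot\psi\circ h_u$. By Lemma~\ref{dist}, the term of index $u$ has a Lipschitz constant $O(|\I_u|)$, and $\sum_{u\in\UU^k}|\I_u|=1$. Hence, almost everywhere,
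$$(-1)^k\psi'=\sum_{u\in\UU^k}h_u''\cdot\psi\circ h_u+\sum_{u\in\UU^k}(h_u')^2\cdot\psi'\circ h_u .$$
The first series converges uniformly to a continuous function, and the second is bounded by $e^D\theta^{k-1}\|\psi'\|_\infty$. So $\psi'$ is a limit in $L^\infty$ of continuous functions, and $\psi\in\mathcal C^1(\I)$.

\smallskip
{\sl Item $(b)$.} By definition, $\phi_0=a'\cdot\phi_0\circ a+\psi$, and \eqref{fix} reads $\psi=|b'|\cdot\phi_0\circ b$. Together these express the invariance of $\phi_0$ under $T$. The $n$-th term of $\phi_0$ has integral $q_\nu(n)$, so the mass is $\E_\nu[W]$. If $a'(0)=1$, each term is positive and tends to $\psi(0)>0$ as $x\to0$, so $\phi_0(x)\to\infty$. \qed

\section{Proof of the second main result}\label{S5}

We now use Proposition~\ref{occ} twice, first for the information and then for the number of ones.

\subsection{Shannon weights and number of ones}

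\begin{proposition}\label{ratio}
One has $\mm(n)\sim\Ent\,\nn(n)$.
\end{proposition}

\begin{proof}
The prefix of length $n$ extends the word formed by the first $K_n$ blocks, and it is a prefix of the word formed by the first $K_n+1$ blocks. Its probability lies between theirs, and \eqref{info} gives
$$\E_\mu\Bigl[\,\sum_{k<K_n}\ell\circ\TT^k\Bigr]-O(1)\ \le\ \mm(n)\ \le\ \E_\mu\Bigl[\,\sum_{k\le K_n}\ell\circ\TT^k\Bigr]+O(1).$$
Fix $r\ge1$ and let $n>r$. If $k\le K_{n-r}$ and $W(\TT^kx)\le r$, then block number $k+1$ is complete at time $n$, that is, $k<K_n$. Since $\ell\ge0$, Equation \eqref{wald} yields
$$\int_{[W\le r]}\ell\,F_{n-r}-O(1)\ \le\ \mm(n)\ \le\ \int\ell\,F_n+O(1).$$
We divide by $\nn(n)$, which tends to infinity and differs from $\nn(n-r)$ by at most $r$. As $\ell$ is integrable, Proposition~\ref{occ} gives
$$\int_{[W\le r]}\ell\,d\nu\ \le\ \liminf_{n\to\infty}\frac{\mm(n)}{\nn(n)}\ \le\ \limsup_{n\to\infty}\frac{\mm(n)}{\nn(n)}\ \le\ \int\ell\,d\nu .$$
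It remains to let $r\to\infty$.
\end{proof}

\subsection{The renewal equation}

\begin{proposition}\label{renew}
As $v\to1^-$, one has $(1-v)^2N_\mu(v)\,Q_\nu(v)\to1$.
\end{proposition}

\begin{proof}
Each finite word is uniquely of the form $u0^j$ with $u\in\UU^\star$ and $j\ge0$. Its interval is $h_u([0,q(j)])$, so $p(u0^j)=\int_0^{q(j)}\phi_u$. Summing over all words of length at most $n$ gives
\begin{equation}\label{last}
n+1=\sum_{j=0}^n\int_0^{q(j)}F_{n-j}.
\end{equation}
Fix $\varepsilon>0$. By Proposition~\ref{occ}, there is a constant $B$ such that
$$|F_k-\nn(k)\,\psi|\le(\varepsilon\,\nn(k)+B)\,\psi\qquad\text{for all }k\ge0 .$$
We insert this in \eqref{last}, multiply by $v^n$ and sum over $n$. Since $\int_0^{q(j)}\psi=q_\nu(j)$,
$$\Bigl|\frac1{(1-v)^2}-N_\mu(v)\,Q_\nu(v)\Bigr|\le\Bigl(\varepsilon+\frac B{(1-v)N_\mu(v)}\Bigr)N_\mu(v)\,Q_\nu(v).$$
Here $(1-v)N_\mu(v)\to\infty$ because $\nn(k)\to\infty$, and $\varepsilon$ is arbitrary.
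\end{proof}

\subsection{End of the proof of Theorem~\ref{T2}}
Let $y_n\ge0$, with $\sum y_n=\infty$ and $\sum y_nv^n<\infty$ on $[0,1[$. If $x_n/y_n\to\lambda$, then $\sum x_nv^n/\sum y_nv^n\to\lambda$ as $v\to1^-$, since any finite number of terms is negligible. Proposition~\ref{ratio} thus gives $M_\mu(v)\sim\Ent N_\mu(v)$, and $(A)$ follows from Proposition~\ref{renew}.

\smallskip
As $q(n)\to0$, the ratio $q_\mu(n)/q_\nu(n)$ tends to $\phi(0)/\psi(0)$. If $\E_\nu[W]=\infty$, the same remark gives $(B)$ with $D_\mu=\phi(0)/\psi(0)$. Otherwise both series converge at $v=1$, and $D_\mu=\E_\mu[W]/\E_\nu[W]$. \qed

\section{Proof of the third main result}\label{S6}

The relation \eqref{main} is Proposition~\ref{ratio}. It remains to extract $\nn(n)$ from the renewal equation. This step is the same as in \cite{Aa} and \cite{ACPRV}.

\begin{theorem}\label{kara}{\rm [Karamata; see \cite[Section XIII.5, Theorem 5]{Fe}]}
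Let $y_n\ge0$, and assume that $Y(v)=\sum y_nv^n$ converges on $[0,1[$. For $\rho\ge0$ and $L$ slowly varying,
$$Y(v)\sim\frac1{(1-v)^\rho}\,L\Bigl(\frac1{1-v}\Bigr)\ \ (v\to1^-)\quad\Longleftrightarrow\quad\sum_{k<n}y_k\sim\frac{n^\rho L(n)}{\Gamma(\rho+1)}\ \ (n\to\infty).$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T3}]
Item $(A)$. As $\nn$ is nondecreasing, $v^n\nn(n)\le(1-v)N_\mu(v)$. With $v=1-1/n$, Proposition~\ref{renew} gives $\nn(n)=O\bigl(n/Q_\nu(1-1/n)\bigr)$, which is $o(n)$ when $\E_\nu[W]=\infty$.

If $\sum_{k<n}q_\nu(k)\sim n^{1-\beta}L(n)$, then Theorem~\ref{kara}, applied to $Q_\nu$, and Proposition~\ref{renew} give
$$(1-v)N_\mu(v)\sim\frac{(1-v)^{-\beta}}{\Gamma(2-\beta)\,L\bigl(1/(1-v)\bigr)} .$$
The series on the left has nonnegative coefficients, whose partial sums are the $\nn(n)$. A second use of Theorem~\ref{kara} gives \eqref{general}.

\smallskip
Item $(B)$. By comparison with an integral, $(A)$ applies with
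$$L(n)=\frac{K_\nu}{1-\beta}(\log n)^\delta\quad(\beta<1),\qquad L(n)=\frac{K_\nu}{\delta+1}(\log n)^{\delta+1}\quad(\beta=1).$$
In the first case we use $\Gamma(2-\beta)=(1-\beta)\Gamma(1-\beta)$.

\smallskip
Item $(C)$. Here $(A)$ applies with $\beta=1$ and the constant function $L=\E_\nu[W]$.
\end{proof}

\section{The Class $\mathcal{DRIL}$}\label{S7}

This last section estimates the waiting time for the explicit sources of Theorem~\ref{T4}, and then compares our statements with those of \cite{ACPRV}.

\subsection{Proof of Theorem~\ref{T4}}
{\sl Existence.} For $A>0$ small, let
$$a(x)=x-A\int_0^xt^\gamma\,|\log(t/2)|^\delta\,dt,\qquad b(x)=1-(1-a(1))\,x .$$
Then $0<a'<1$ on $]0,1]$, and $a''$ extends continuously to $0$ because $\gamma>1$, or $\gamma=1$ and $\delta\le0$. This system belongs to $\mathcal{DRIL}(\gamma,\delta)$.

\smallskip
{\sl Waiting time.} Consider any source of this class, and let $A=V(0)$ if $\delta=0$. Put $\Phi(x)=x^{-\gamma}|\log x|^{-\delta}$. As $x\to0$, one has $1-a'(x)\sim A/\Phi(x)$, and
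$$x-a(x)\sim\frac A{\gamma+1}\,\frac x{\Phi(x)},\qquad \Phi'(x)\sim-\gamma\,\frac{\Phi(x)}x .$$
Since $a(x)\sim x$, the mean value theorem gives $\Phi(a(x))-\Phi(x)\to A\gamma/(\gamma+1)$. Summing along the sequence $q(n)$ gives $\Phi(q(n))\sim nA\gamma/(\gamma+1)$. Taking logarithms, $\gamma\,|\log q(n)|\sim\log n$, and so
$$q(n)\sim\Bigl(\frac{A\gamma^{1-\delta}}{\gamma+1}\Bigr)^{-1/\gamma}n^{-1/\gamma}(\log n)^{-\delta/\gamma},\qquad |\J_{n+1}|=q(n)-a(q(n))\sim\frac{q(n)}{\gamma n}.$$
Thus $\sum|\J_m|^s<\infty$ for $s>\gamma/(\gamma+1)$. With Lemma~\ref{dist}, the source belongs to $\mathcal{DRBGC}$.

\smallskip
{\sl Weights.} As $q_\nu(n)\sim\psi(0)\,q(n)$, Theorem~\ref{T3}$(B)$ applies with the exponents $(1/\gamma,-\delta/\gamma)$. It shows that $\mm(n)$ is equivalent to a positive multiple of $n^{1/\gamma}(\log n)^{\delta/\gamma}$ if $\gamma>1$, and of $n(\log n)^{\delta-1}$ if $\gamma=1$. In both cases this is $n^{\beta_M}(\log n)^{\delta_M}$. \qed

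\subsection{Remarks on the results}

$(a)$ In \cite[Section 9.3]{ACPRV}, the range for $\beta_M=1$ is printed as $\delta_M\ge-1$, and $\delta$ has the opposite sign to ours. That range cannot be meant, since $\mm(n)\le n\log2$ and since \cite[Section 9.4]{ACPRV} itself excludes $-1<\delta_M<0$. The computation above fixes the sign, and shows that the range in Theorem~\ref{T4} is exactly the one reached by the Class $\mathcal{DRIL}$.

\smallskip
$(b)$ Indifferent points of order $\gamma<1$, which lead to case $(C)$, are also discussed in \cite{ACPRV}, although $a$ is then not of class $\mathcal C^2$ at $0$. Theorems~\ref{T1}, \ref{T2} and \ref{T3} cover them as well. It is enough that $a\in\mathcal C^1(\I)\cap\mathcal C^2(]0,1])$, with $a''(x)=O(x^{\alpha-1})$ for some $\alpha\in\,]0,1]$. Indeed, the $g_m$ are still of class $\mathcal C^2$ on $\I$, and \eqref{boot} holds with $\kappa_j=\max_{\J_j}\Delta[a]$ in place of $\kappa$ inside the sum. As $q(j)\ge q(j-1)\min a'$, the sum $\sum_j\kappa_j|\J_j|$ is bounded by a multiple of $\int_0^1x^{\alpha-1}dx$. Its finiteness is all that the proof of Lemma~\ref{dist} needs, and $a''$ is used nowhere else in the proofs of these theorems.

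\subsection{Application to the Farey source}
Here $a(x)=x/(1+x)$ and $b(x)=1/(1+x)$. Then $g_m(x)=1/(m+x)$, $q(n)=1/(n+1)$, and $\TT$ is the Gauss map. The density $\psi(x)=1/((1+x)\log2)$ satisfies \eqref{fix}, and
$$q_\nu(n)\sim\frac1{n\log2},\qquad\Ent=\frac2{\log2}\int_0^1\frac{|\log x|}{1+x}\,dx=\frac{\pi^2}{6\log2}.$$
For every $\mu$ with a strictly positive density of class $\mathcal C^1$, Theorem~\ref{T3} gives
$$\nn(n)\sim\log2\,\frac n{\log n},\qquad\mm(n)\sim\frac{\pi^2}6\,\frac n{\log n}.$$
These estimates do not depend on $\mu$, in agreement with the main theorem of \cite{ACPRV}. The factor $\phi(0)$ printed in \cite[Section 9.6]{ACPRV} should therefore be removed.

\end{document}
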